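\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lch}{\operatorname{lch}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of persistence of the worst 1-PS]{A short proof of persistence of the worst 1-parameter subgroup for toric rational curves with one unibranch singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

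\begin{abstract}
The Chow point of a toric rational curve with one unibranch singularity has a worst destabilizing 1-parameter subgroup in the sense of Kempf. Jackson and Swinarski showed that in large embedding dimension its first weights are constant, while the others lie on an explicit line. We give a short proof. We cut the associated least squares problem into two blocks, solve each block separately, and check two inequalities where the solutions meet. We also give a sharp bound for the position of the cut, and work out two examples.
\end{abstract}

\maketitle

\section{Introduction}

A curve embedded in sufficiently large degree can be Chow semistable only if its singularities are nodes \cite{Mumford}. To an unstable point, Kempf \cite{Kempf} attaches a worst 1-parameter subgroup (1-PS), which maximizes the normalized Hilbert-Mumford function $\mu/\|\cdot\|$. These subgroups index the strata of the unstable locus \cite{Hesselink, Kirwan, Ness}, so one would like to compute them for singular curves.

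Jackson and Swinarski \cite{JS} took up this problem for toric rational curves with one unibranch singularity. They reduced it to finding the closest point on a polyhedral cone to a given vector, and found that the answer settles into a fixed pattern as the embedding dimension grows. More recently, Li, Sheng, and Yao \cite{LSY} described the worst 1-PS for normal toric varieties of any dimension through the shortest vector of the secondary polytope.

Here is the result of Jackson and Swinarski. Let $\Gamma=\{0=\gamma_0<\gamma_1<\cdots\}$ be the semigroup of a unibranch curve singularity. Thus $\NN\setminus\Gamma$ is finite and $\gamma_1\geq 2$. Let $C_\Gamma\subset\PP^N$ be the closure of the image of
\[
t\mapsto(1,t^{\gamma_1},\ldots,t^{\gamma_N}),
\]
and let $w^*$ be the weight vector of the worst 1-PS of $\GL_{N+1}$ for its Chow point. This vector matters only up to a positive multiple. We use the same scaling as \cite{JS}, which amounts to $\sum w_i^*=2\gamma_N$.

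\begin{maintheorem*}[Persistence of the worst 1-PS, \cite{JS}]
There are integers $\ell$ and $N_0$, depending only on $\Gamma$, with the following property. For $N\geq N_0$, the weights $w_0^*,\ldots,w_{\ell-1}^*$ do not depend on $N$, and $w_i^*=mi+b$ for $\ell\leq i\leq N$, where
\[
m=-\frac{6}{(N-\ell+1)(N-\ell+2)},\qquad
b=2+\frac{2(N+2\ell-1)}{(N-\ell+1)(N-\ell+2)}.
\]
\end{maintheorem*}

The only earlier proof we know is the one in \cite{JS}. It solves the Karush-Kuhn-Tucker equations on each face of the cone by Cramer's Rule, shows by matrix recurrences that the resulting determinants are polynomials in $N$, and excludes faces by a case analysis of their coefficients.

Our proof needs none of these steps. We solve the problem once with $N=\infty$, by a projection in Hilbert space. This produces $\ell$ and the first $\ell$ weights. For finite $N$, we append a regression line. The resulting vector is optimal on each of its two blocks, so it is the global optimum as soon as it lies in the cone, and this comes down to two inequalities.

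Several ingredients come from earlier work. The reduction to a closest point problem and the regression line are from \cite{JS}. So is the observation, made after \cite[Theorem 6.3]{JS}, that the problem splits into two blocks once the optimum is known to have two consecutive corners; we use the splitting to find the optimum. Our treatment of the first block comes from convex regression in statistics. For equally spaced nodes, Durot, Huet, Koladjo, and Robin \cite[Theorem 1]{DHKR} proved that the convex least squares fit to an empirical distribution has finite support, containing the support of the data. Lemma \ref{lem: finite support} is their truncation argument. Perturbing the optimum at a corner, as in Proposition \ref{prop: first block}, is a standard device in that subject; see \cite{GJW}. We prove all of these ingredients below. Apart from textbook facts, we quote only Kempf's theorem and the description of the Chow polytope of a toric variety.

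\subsection{Outline of the paper}
In Section \ref{sec: reduction}, we derive the closest point problem. In Section \ref{sec: infinite}, we solve it for $N=\infty$. In Section \ref{sec: persistence}, we deduce the Main Theorem. Section \ref{sec: examples}, which the proof does not use, contains two examples and a sharp bound for $\ell$.

\section{The worst 1-PS as the closest point on a cone}\label{sec: reduction}

Let $c$ be the index of the conductor of $\Gamma$, that is, the least index such that $\Gamma$ contains every integer $\geq\gamma_c$. Then $c\geq1$. We assume $N>c$, so that $C_\Gamma$ has degree $d=\gamma_N$. The ground field is algebraically closed.

\subsection{Convex vectors}

\begin{definition}
A finite or infinite real sequence $v=(v_0,v_1,\ldots)$ is \emph{convex at} an interior index $i$ if
\[
\frac{v_i-v_{i-1}}{\gamma_i-\gamma_{i-1}}\leq\frac{v_{i+1}-v_i}{\gamma_{i+1}-\gamma_i},
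\]
and it has a \emph{corner} at $i$ if this inequality is strict. It is \emph{convex} if it is convex at every interior index. We write $W\subset\RR^{N+1}$ for the cone of convex vectors.
\end{definition}

If $K$ is a closed convex cone in a real Hilbert space, every vector $y$ has a unique closest point $\prox(y,K)$ in $K$. A point $p\in K$ equals $\prox(y,K)$ if and only if
\begin{equation}\label{eqn: prox}
(p-y)\cdot p=0\qquad\text{and}\qquad (p-y)\cdot v\geq0\ \text{ for all }v\in K.
\end{equation}
In that case $(p-y)\cdot h\geq0$ whenever $p+\varepsilon h\in K$ for some $\varepsilon>0$.

\subsection{The Hilbert-Mumford function}

The Chow form of $C_\Gamma$ is the polynomial $R(x,y)$ of bidegree $(d,d)$ that vanishes when the hyperplanes with coefficients $x=(x_i)$ and $y=(y_i)$ meet on $C_\Gamma$. The group $\GL_{N+1}$ acts on such polynomials, with $\diag(s_0,\ldots,s_N)$ multiplying $x_i$ and $y_i$ by $s_i$. For a 1-PS $\lambda$, let $\mu(\lambda)$ be the least $\lambda$-weight occurring in $R$, and let $\|\lambda\|$ be the Euclidean norm of the weight vector of $\lambda$. A nontrivial 1-PS is \emph{worst} if it maximizes $\mu(\lambda)/\|\lambda\|$. The scalar 1-PS has $\mu=2d>0$, so Kempf's theorem applies.

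\begin{theorem}[{\cite[Theorem 3.4]{Kempf}}]\label{thm: Kempf}
A worst 1-PS exists. The indivisible worst 1-PS all determine the same parabolic subgroup $P$, they are conjugate under $P$, and each maximal torus of $P$ contains exactly one of them.
\end{theorem}

The matrices $\diag(t^{\gamma_0},\ldots,t^{\gamma_N})$ preserve $C_\Gamma$. Hence they normalize $P$, and so preserve the flag whose stabilizer is $P$. Since the $\gamma_i$ are distinct, this flag consists of coordinate subspaces. Therefore $P$ contains the diagonal torus, and it suffices to maximize over diagonal 1-PS. (This is the argument of the Kempf-Morrison Lemma \cite[Prop.~4.7]{MS}.)

We identify a diagonal 1-PS with its weight vector $w$. Let $\lch(w)$ be the largest convex function on $[0,d]$ whose value at each $\gamma_i$ is at most $w_i$. Kapranov, Sturmfels, and Zelevinsky identified the Chow polytope of a toric variety with a secondary polytope. For $C_\Gamma$, their theorem reads as follows.

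\begin{theorem}[{\cite[Ch.~8, Thm.~3.1 and Ch.~7, Lem.~1.9]{GKZ}}]\label{thm: GKZ}
For every diagonal 1-PS $w$, we have $\mu(w)=2\int_0^d\lch(w)$.
\end{theorem}

\begin{remark}
The book \cite{GKZ} works over $\mathbb{C}$, but the formula holds in any characteristic. Indeed, $\mu(w)$ is the $s$-adic valuation of the resultant in $t$ of $f=\sum x_is^{w_i}t^{\gamma_i}$ and $g=\sum y_is^{w_i}t^{\gamma_i}$, which is $(x_Ns^{w_N})^d\prod_{f(\tau)=0}g(\tau)$. Put $\varphi=\lch(w)$ and $\sigma_j=\varphi(j)-\varphi(j-1)$. By the Newton polygon, the roots $\tau_1,\ldots,\tau_d$ of $f$ have valuations $-\sigma_1,\ldots,-\sigma_d$. As the $y_i$ are indeterminates, $g(\tau_j)$ has valuation $\min_i(w_i-\gamma_i\sigma_j)=\varphi(j)-j\sigma_j$. The total is $\sum_{j=1}^d(\varphi(j-1)+\varphi(j))=2\int_0^d\varphi$.
\end{remark}

\subsection{The closest point problem}

Define $a\in\RR^{N+1}$ by
\[
a_0=\gamma_1,\qquad a_i=\gamma_{i+1}-\gamma_{i-1}\quad(0<i<N),\qquad a_N=\gamma_N-\gamma_{N-1}=1.
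\]

\begin{proposition}[{cf.\ \cite[Section 2]{JS}}]\label{prop: reduction}
The weight vector of the worst 1-PS for $C_\Gamma$ is $w^*=\prox(a,W)$.
\end{proposition}

\begin{proof}
Let $p=\prox(a,W)$. The vector with coordinates $\max\{p_i,0\}$ is convex and at least as close to $a$, so $p\geq0$. Also $p$ is rational, being the orthogonal projection of $a$ onto the span of a face of the rational cone $W$. Taking $v=\pm\one=\pm(1,\ldots,1)$ in \eqref{eqn: prox} gives $\sum p_i=\sum a_i=2\gamma_N$.

Given $w$, let $\hat w_i=\lch(w)(\gamma_i)$. Then $\hat w\in W$ and $\hat w\leq w$. Theorem \ref{thm: GKZ}, the trapezium rule, and \eqref{eqn: prox} give
\[
\mu(w)=a\cdot\hat w\leq p\cdot\hat w\leq p\cdot w\leq\|p\|\,\|w\|.
\]
For $w\neq0$, equality holds throughout exactly when $w$ is a positive multiple of $p$.
\end{proof}

\section{The problem for $N=\infty$}\label{sec: infinite}

Adding a constant does not affect convexity, so we may subtract $2$ from each coordinate of $a$. Letting $N\to\infty$ then leads to the sequence
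\[
e_0=\gamma_1-2,\qquad e_i=\gamma_{i+1}-\gamma_{i-1}-2\quad(i\geq1).
\]
Since $\gamma_1\geq2$ and $\gamma_c-1\notin\Gamma$, we have
\begin{equation}\label{eqn: e}
e_i\geq0\ \text{ for all }i,\qquad e_c>0,\qquad e_i=0\ \text{ for }i>c.
\end{equation}

\begin{definition}
Let $W_\infty$ be the closed convex cone of convex sequences in the Hilbert space of square-summable sequences, and let $u=\prox(e,W_\infty)$.
\end{definition}

The sequence $u$ depends only on $\Gamma$. It is convex and tends to $0$. Hence it is nonincreasing and nonnegative, and $u_{i+1}<u_i$ whenever $u_i>0$.

\begin{lemma}[{cf.\ \cite[Lemma 1]{DHKR}}]\label{lem: finite support}
Only finitely many $u_i$ are nonzero.
\end{lemma}

\begin{proof}
Let $L$ be the affine function with $L(\gamma_c)=u_c$ and $L(\gamma_{c+1})=u_{c+1}$. For each $i>c+1$, replace $u_i$ by $\max\{L(\gamma_i),0\}$. The new sequence is convex and lies between $0$ and $u$. So it belongs to $W_\infty$, and it is at least as close to $e$ as $u$ is, because $e_i=0$ for $i>c$. By uniqueness of the closest point,
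\begin{equation}\label{eqn: truncation}
u_i=\max\{L(\gamma_i),0\}\qquad\text{for all }i\geq c.
\end{equation}
If $u_c>0$, then $L$ has negative slope, and otherwise $L=0$. The lemma follows.
\end{proof}

\begin{definition}
Let $\ell$ be the least index with $u_\ell=0$.
\end{definition}

Thus $u_i=0$ for all $i\geq\ell$, and if $\ell>0$, then $u$ has a corner at $\ell$. This corner allows us to compare $u$ with arbitrary convex vectors, including those that do not extend to elements of $W_\infty$.

\begin{proposition}\label{prop: first block}
We have $\ell>c$, and $(u_0,\ldots,u_{\ell-1})$ is the closest convex vector to $(e_0,\ldots,e_{\ell-1})$.
\end{proposition}

\begin{proof}
Let $(v_0,\ldots,v_{\ell-1})$ be any convex vector (empty if $\ell=0$). Extend it to a square-summable sequence $h$ by setting $h_i=M2^{-\gamma_i}$ for $i\geq\ell$. For large $M>0$, the sequence $h$ is convex at every interior index except possibly $\ell$. If $\ell$ is interior, then $u$ has a corner there. So $u+\varepsilon h\in W_\infty$ for small $\varepsilon>0$. Hence $(u-e)\cdot h\geq0$, that is,
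\[
\sum_{i<\ell}(u_i-e_i)v_i\ \geq\ M\sum_{i\geq\ell}e_i2^{-\gamma_i}\ \geq\ 0.
\]
Taking $v=0$ shows that $e_i=0$ for all $i\geq\ell$, so $\ell>c$ by \eqref{eqn: e}. For general $v$, this inequality is the second condition of \eqref{eqn: prox}. The first condition holds because $\sum_{i<\ell}(u_i-e_i)u_i=(u-e)\cdot u=0$.
\end{proof}

\section{Persistence for finite $N$}\label{sec: persistence}

\subsection{The regression line}

\begin{lemma}\label{lem: second block}
Let $n\geq1$. Among vectors in $\RR^{n+1}$ that are convex with respect to the nodes $0,1,\ldots,n$, the closest to $y=(0,\ldots,0,-1)$ is the vector $r$ given by
\[
r_j=\frac{2(n-1)-6j}{(n+1)(n+2)}\qquad(0\leq j\leq n).
\]
\end{lemma}

\begin{proof}
We have $\sum r_j=-1$, so $(r-y)\cdot\one=0$. For $1\leq k\leq n$, let $F_k$ be the vector with coordinates $\max\{k-j,0\}$. Then $y\cdot F_k=0$, and the identities $\sum_{j=0}^k(k-j)=\frac{k(k+1)}{2}$ and $\sum_{j=0}^kj(k-j)=\frac{(k-1)k(k+1)}{6}$ give
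\[
(r-y)\cdot F_k=\frac{k(k+1)(n-k)}{(n+1)(n+2)}\geq0.
\]
In particular, $r-y$ is orthogonal to $\one$ and $F_n$. These span the affine vectors, which include $r$. Every convex vector $v$ differs by an affine vector from the nonnegative combination $\sum_{k=1}^{n-1}(v_{k-1}-2v_k+v_{k+1})F_k$. So \eqref{eqn: prox} holds.
\end{proof}

\subsection{Joining the two blocks}

\begin{proof}[Proof of the Main Theorem]
Take $u$ and $\ell$ as in Section \ref{sec: infinite}, and set
\begin{equation}\label{eqn: N0}
N_0=\max\left\{\ell+1,\ \ell-1+\left\lceil 2/u_{\ell-1}\right\rceil\right\}.
\end{equation}
Let $N\geq N_0$, and let $r$ be the vector of Lemma \ref{lem: second block} for $n=N-\ell$. Since $\ell>c$, the nodes $\gamma_{\ell-1},\ldots,\gamma_N$ are consecutive integers, and
\[
a-2\cdot\one=(e_0,\ldots,e_{\ell-1}\mid 0,\ldots,0,-1).
\]
Consider the vector
\[
z=(u_0,\ldots,u_{\ell-1}\mid r_0,\ldots,r_n).
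\]
Both blocks of a convex vector are convex. So by Proposition \ref{prop: first block} and Lemma \ref{lem: second block}, no element of $W$ is closer to $a-2\cdot\one$ than $z$ is.

To see that $z\in W$, we need only check the indices $\ell-1$ and $\ell$. Convexity at $\ell-1$ holds because $u$ is convex there and $r_0\geq0=u_\ell$. Convexity at $\ell$ is the inequality
\[
u_{\ell-1}\geq 2r_0-r_1=\frac{2}{N-\ell+1},
\]
which holds because $N\geq N_0$.

By Proposition \ref{prop: reduction}, we conclude that $w^*=2\cdot\one+z$. For $i<\ell$, the weight $w_i^*=2+u_i$ does not depend on $N$. For $\ell\leq i\leq N$, we have
\[
w_i^*=2+r_{i-\ell}=2+\frac{2(N+2\ell-1)-6i}{(N-\ell+1)(N-\ell+2)}=mi+b.\qedhere
\]
\end{proof}

\begin{remark}
For $N>N_0$, both inequalities checked above are strict. The corners of $w^*$ are then the corners of $u$ together with $\ell-1$, and the last of them is $\ell$. So the smallest face of $W$ containing $w^*$ persists as well, as asserted in \cite[Theorem 6.3(1)]{JS}.
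\end{remark}

\section{Examples and a bound for $\ell$}\label{sec: examples}

\subsection{Two cusps}

Table \ref{tab: cusps} lists $e$ and $u$, without trailing zeroes, for the simple cusp and the rhamphoid cusp.

\begin{table}[ht]
\caption{The persistent data for two singularities}\label{tab: cusps}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllrr}
$\Gamma$ & $e$ & $u$ & $\ell$ & $N_0$\\ \hline
$\langle2,3\rangle$ & $(0,1)$ & $\frac1{70}(25,17,13,9,5,1)$ & $6$ & $145$\\
$\langle2,5\rangle$ & $(0,2,1)$ & $\frac1{167}(163,123,83,63,43,23,3)$ & $7$ & $118$
\end{tabular}
\end{table}

Both rows can be checked by hand. In each case $u$ is convex, and $u-e$ is orthogonal to all affine functions of $\gamma_i$. Since $u$ is affine on the support of $u-e$, the first condition of \eqref{eqn: prox} holds. For the second, subtract from a convex sequence $v$ the affine function that agrees with it at the indices $1$ and $2$. The difference vanishes at these two indices, and at all other indices both it and $u-e$ are nonnegative.

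The corner sets are therefore $\{5,6\}$ for $N\geq146$ and $\{6,7\}$ for $N\geq118$, respectively, in agreement with \cite[Table 1]{JS}. For the simple cusp with $N=145$, the formula for $w^*$ already holds, but the inequality at $\ell$ is an equality.

\subsection{A bound in terms of the conductor}

\begin{proposition}\label{prop: bound}
We have $\gamma_\ell\leq3\gamma_c+1$, with equality for the simple cusp.
\end{proposition}

\begin{proof}
Let $k$ be the last corner of $\bar u=(u_0,\ldots,u_{\ell-1})$, with $k=0$ if there is none. By \eqref{eqn: truncation}, we have $k\leq c$. Write $D=\gamma_{\ell-1}$. For $k\leq i<\ell$, we have $u_i=g(\gamma_i)$, where $g(x)=\alpha(D-x)+\beta$ with $\alpha,\beta>0$.

Set $h_i=0$ for $i<k$ and $h_i=\gamma_c-\gamma_i$ for $k\leq i<\ell$. As $h_k\geq0$, the vector $h$ is convex except possibly at $k$, so $\bar u+\varepsilon h$ is convex for small $\varepsilon>0$. Proposition \ref{prop: first block} and \eqref{eqn: e} give $\bar u\cdot h\geq\sum_{i<\ell} e_ih_i\geq0$. Every integer in $[0,D]$ other than $\gamma_k,\ldots,\gamma_{\ell-1}$ is less than $\gamma_c$, so
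\[
0\leq\bar u\cdot h\leq\sum_{x=0}^Dg(x)(\gamma_c-x)
=\frac{\alpha D(D+1)}{6}(3\gamma_c+1-D)+\frac{\beta(D+1)}{2}(2\gamma_c-D).
\]
The right hand side is negative if $D\geq3\gamma_c+1$. Hence $\gamma_\ell=D+1\leq3\gamma_c+1$. For the simple cusp, $\gamma_c=2$ and $\gamma_\ell=7$.
\end{proof}

\section{Future work}

By \eqref{eqn: N0}, the time to persistence is governed by $\ell$ and the single number $u_{\ell-1}$. Proposition \ref{prop: bound} controls the first, but the second fluctuates considerably even among cusps; see \cite[Table 2]{JS}. It would be interesting to know how small $u_{\ell-1}$ can be for a given conductor.

\end{document}
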